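\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\S{\mathbf{S}}
\def\zero{\mathbf{0}}
\def\conv{\operatorname{conv}}
\def\cone{\operatorname{cone}}
\def\aff{\operatorname{aff}}

\title[A short proof of the Meunier--Deza theorem]
{A short proof of the Meunier--Deza\\ colourful Carath\'eodory theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\S_1,\ldots,\S_{d+1}$ be finite subsets of $\R^d$, called colours.
Colourful Carath\'eodory theorems give conditions under which the origin is a
convex combination of points of different colours. Meunier and Deza showed
that it suffices to have, for any two colours, a third one such that the ray
from each of its points through the origin goes on to meet the convex hull of
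the first two. We prove this theorem in about a page, using B\'ar\'any's
nearest point argument and one application of Brouwer's theorem. Nothing is
perturbed, and degenerate configurations need no separate argument. The same
lemma gives the half-space version of the theorem. We also show that Brouwer's
theorem can be traded for a slightly longer elementary count.
\end{abstract}
\maketitle

\section{Colourful Carath\'eodory theorems}

Throughout, $\S_1,\ldots,\S_{d+1}$ are non-empty finite subsets of $\R^d$,
called \emph{colours}. Each point carries its colour, so points of different
colours count as different even when they coincide in $\R^d$. A set is
\emph{colourful} if no two of its points have the same colour, and its convex
hull is then a \emph{colourful simplex}. A colourful set can always be
completed to one with exactly one point of each colour. An
\emph{$\widehat{j}$-transversal} consists of one point of each colour other
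than $j$. The subject begins with a theorem of B\'ar\'any.

\begin{theorem}[\cite{Bar82}]\label{thm:one}
If $\zero\in\conv(\S_i)$ for every $i$, then some colourful simplex contains
$\zero$.
\end{theorem}

\noindent
Arocha et al.\ and, independently, Holmsen et al.\ found that the colours may
be taken two at a time.

\begin{theorem}[\cite{AB+09,HPT08}]\label{thm:two}
If $\zero\in\conv(\S_i\cup\S_j)$ whenever $i\neq j$, then some colourful
simplex contains $\zero$.
\end{theorem}

\noindent
The main theorem of Meunier and Deza relaxes this hypothesis in turn. Write
$\overrightarrow{x\zero}=\{tx: t\leq 1\}$ for the ray from $x$ through $\zero$.

\begin{theorem}[{\cite[Theorem~1.3]{MD13}}]\label{thm:main}
Suppose that for any two colours $i\neq j$ there is a third colour $k$ such
that, for every $x\in\S_k$, the set $\overrightarrow{x\zero}\setminus\{x\}$
meets $\conv(\S_i\cup\S_j)$. Then some colourful simplex contains $\zero$.
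\end{theorem}

\noindent
They also gave a half-space version, which is stronger for points in general
position. If a transversal $T$ is linearly independent, let $H^+(T)$ be the
open side of the hyperplane $\aff(T)$ on which $\zero$ lies.

\begin{theorem}[{\cite[Theorem~1.4]{MD13}}]\label{thm:half}
Let the points of all colours, together with $\zero$, be distinct and in
general position. Suppose that $\S_i\cup\S_j$ meets $H^+(T)$ for all $i\neq j$
and all $\widehat{j}$-transversals $T$. Then some colourful simplex contains
$\zero$.
\end{theorem}

\noindent
The only earlier proof of Theorem~\ref{thm:main} known to us is the original
one, which has three stages. Theorem~\ref{thm:half} is obtained from the parity
of the intersections of a generic ray with a pseudomanifold. It is then
extended to configurations having a linearly independent transversal. The
remaining configurations are handled by iterating a map on sets of colours
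until it stabilizes and examining a facet of the resulting polytope. This last
stage cannot be skipped by perturbing the points, since perturbation may
destroy the hypothesis \cite[Section~2.2]{MD13}. Later proofs concern the
special case of Theorem~\ref{thm:two} and its matroid extensions. They use
homology of simplicial complexes \cite{Hol16,BKZ26}, or the KKM lemma and two
nested triangulations in $\R^{2d}$ \cite{Pol26}.

\medskip\noindent
We prove Theorem~\ref{thm:main} for all configurations at once. Two steps
account for the saving. The parity argument, with the genericity it requires,
is replaced by an explicit convex combination read off from a fixed point
(Section~\ref{sec:lemma}). The analysis of degenerate configurations is
replaced by sorting the colours according to the minimum of one linear function
and taking the top two (Section~\ref{sec:main}). These two subsections are the
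whole proof. Theorem~\ref{thm:half} is derived in Section~\ref{sec:half}, and
Section~\ref{sec:count} shows how to do without Brouwer's theorem.

\medskip\noindent
Several ingredients are borrowed. The nearest point argument is B\'ar\'any's
\cite{Bar82}. Taking an extremal colourful face and, when it misses only one
colour, pairing each vertex with a point of the same colour on the side of the
origin, is the set-up of the earlier proofs \cite{AB+09,HPT08,MD13}.
Lemma~\ref{lem} below is essentially the improvement step of the algorithm in
\cite[Section~3.3]{MD13}, where it comes from a path-following search for a
second colourful simplex. Meunier and Sarrabezolles \cite{MS18} treated that
search by perturbation and Sperner's lemma, and reduced the computation of Nash
equilibria to it. We use the connection in the opposite direction: our fixed
point is a symmetric Nash equilibrium \cite{Nash51}. Obtaining it by projection
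is a standard device for variational inequalities and complementarity problems,
see \cite{HS66,Kar72}.

\section{Proofs}

Let $X$ be the union of all colourful simplices. It is a compact set. We use
three classical facts.
\begin{enumerate}
\item[(a)] (Carath\'eodory) If $T$ is inclusion-minimal with $p\in\conv(T)$,
then $T$ is affinely independent and all coefficients of $p$ in $T$ are
positive.
\item[(b)] The point $y$ of a non-empty compact convex set $C$ nearest to a
point $b$ depends continuously on $b$, and $\langle b-y,z-y\rangle\leq0$ for
all $z\in C$.
\item[(c)] (Brouwer) A continuous map from a simplex to itself has a fixed
point.
\end{enumerate}

\subsection{Moving towards the origin}\label{sec:lemma}

\begin{lemma}\label{lem}
Let $v_1\in\S_1,\ldots,v_d\in\S_d$ form a basis of $\R^d$, let $h$ be the
linear function equal to $1$ on this basis, and let
$p=\sum_{i=1}^d\lambda_iv_i$ be a convex combination with all $\lambda_i>0$.
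If each of $\S_1,\ldots,\S_d$ has a point where $h<1$, then $sp\in X$ for some
$s\in[0,1)$.
\end{lemma}

\begin{proof}
Pick $u_i\in\S_i$ with $h(u_i)<1$ for $i\leq d$, and any $u_{d+1}\in\S_{d+1}$.
For $y$ in the simplex $\Delta=\{y\in\R^{d+1}: y\geq0,\ \sum_iy_i=1\}$, define
$a(y)\in\R^{d+1}$ by
\[
\sum_{i=1}^{d+1}y_iu_i=\sum_{i=1}^{d}a_i(y)\,\lambda_iv_i,
\qquad a_{d+1}(y)=0.
\]
The map sending $y$ to the point of $\Delta$ nearest to $y+a(y)$ is continuous,
so it has a fixed point $y$. Put $a=a(y)$ and $t=\max_ia_i\geq0$. By (b), $y$
maximizes $\langle a,\cdot\rangle$ on $\Delta$, so $a_i=t$ whenever $y_i>0$.
With $\alpha_i=(t-a_i)\lambda_i\geq0$ for $i\leq d$, we get
\begin{equation}\label{eq}
\sum_{i=1}^{d}\alpha_iv_i+\sum_{i=1}^{d+1}y_iu_i=tp .
\end{equation}
Since $\alpha_iy_i=0$ for $i\leq d$, the points with a positive coefficient on
the left form a colourful set. Hence $(t/\mu)p\in X$, where
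$\mu=1+\sum_i\alpha_i$ is the sum of the coefficients. If $t=0$ we are done. If
$t>0$, then $a_{d+1}\neq t$, so $y_{d+1}=0$, and applying $h$ to \eqref{eq}
gives $t=\sum_{i\leq d}\alpha_i+\sum_{i\leq d}y_ih(u_i)<\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that $\zero\notin X$. Let $p$ be a point of $X$ nearest to $\zero$, and
let $T$ be an inclusion-minimal colourful set with $p\in\conv(T)$. Put
\[
h(x)=\frac{\langle p,x\rangle}{\langle p,p\rangle},
\qquad m_k=\min_{x\in\S_k}h(x).
\]
If $w$ belongs to $T$ or has a colour missing from $T$, then
$\conv(T\cup\{w\})$ is a colourful simplex whose point nearest to $\zero$ is
$p$, so $h(w)\geq1$ by (b). Thus $m_k\geq1$ for every missing colour $k$.
Moreover, $h=1$ on $T$, because $h(p)=1$ and the coefficients of $p$ are
positive. Being affinely independent and contained in $\{h=1\}$, the set $T$ is
linearly independent, and $|T|\leq d$.

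\medskip\noindent
\emph{At least two colours have $m_k\geq1$.} If $|T|<d$, two colours are
missing. If $|T|=d$, one colour is missing, and Lemma~\ref{lem} provides a
second one among the colours of $T$, since no point $sp$ with $0\leq s<1$ lies
in $X$.

\medskip\noindent
Renumber the colours so that $m_1\geq m_2\geq\cdots\geq m_{d+1}$. Then
$m_2\geq1$, and $h\geq m_2$ on $\conv(\S_1\cup\S_2)$. Every colour $k\geq3$ has
a point $x_k$ with
\[
1\leq h(x_k)\leq m_2 :
\]
take its point in $T$ if it has one, and a minimizer of $h$ on $\S_k$
otherwise. For $t<1$ we have $h(tx_k)<m_2$, so
$\overrightarrow{x_k\zero}\setminus\{x_k\}$ misses $\conv(\S_1\cup\S_2)$. The
hypothesis therefore fails for the colours $1$ and $2$. \qed

\subsection{Proof of Theorem~\ref{thm:half}}\label{sec:half}

Suppose that $\zero\notin X$. By general position some transversal is a basis
of $\R^d$, so its cone has non-empty interior. Choose a vector in this cone
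lying in none of the finitely many proper linear subspaces spanned by points of
the colours. The ray from $\zero$ along this vector meets $X$. Let $p$ be its
first point in $X$, and let $T$ be an inclusion-minimal colourful set with
$p\in\conv(T)$.

\medskip\noindent
The choice of the ray forces $T$ to span $\R^d$. Also $|T|\neq d+1$, as
otherwise $p$ would be interior to $X$ by (a). So $T$ is a basis, say a
$\widehat{d+1}$-transversal, and $p$ is in the relative interior of $\conv(T)$.
The half-space $H^+(T)$ contains no point $w$ of $\S_{d+1}$, for then
$\conv(T\cup\{w\})$ would contain $sp$ for $s$ slightly less than $1$. By
Lemma~\ref{lem}, it also misses $\S_i$ for some $i\leq d$. This contradicts the
hypothesis for $j=d+1$. \qed

\section{Related results}

The proofs above do not depend on this section.

\subsection{Counting instead of a fixed point}\label{sec:count}

If one accepts the choice of a generic vector, Lemma~\ref{lem} can be proved by
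linear algebra alone, and then Theorems~\ref{thm:main} and~\ref{thm:half} need
no topological theorem. The argument is the double counting behind the
Octahedron Lemma \cite{BM07,DHST06} and \cite[Proposition~3.1]{MD13}, arranged
so that the coloured points are not moved. We write $\cone(F)$ for the set of
non-negative combinations of $F$.

\begin{proof}[Second proof of Lemma~\ref{lem}]
Choose $u_1,\ldots,u_{d+1}$ as before, and suppose that $sp\notin X$ for all
$s\in[0,1)$. Let $\mathcal{O}$ consist of the $2^d$ transversals containing
$v_i$ or $u_i$ for each $i\leq d$, and let $T=\{v_1,\ldots,v_d\}$. If
$F\in\mathcal{O}\setminus\{T\}$, then $p\notin\cone(F)$. Indeed, a non-negative
representation of $p$ by $F$ would have to use some $u_i$, so its coefficients
would have sum $\mu>h(p)=1$, and $p/\mu$ would lie in $X$. These cones are
closed and $p$ is interior to $\cone(T)$. Hence there is a vector $q$ near $p$
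that lies in the cone of $T$ and of no other member of $\mathcal{O}$, and is
not in the span of fewer than $d$ of the points $v_i,u_i$.

Let $F\in\mathcal{O}$ and $G=F\cup\{u_{d+1}\}$. We claim that either none or
exactly two of the $d$-subsets of $G$ have $q$ in their cone. If
$q\in\cone(G)$, then $G$ spans $\R^d$, so the solutions $c$ of
$\sum_{g\in G}c_gg=q$ form a line. Its direction has entries of both signs
because $\zero\notin\conv(G)$. The non-negative solutions thus form a bounded
segment, at one end of which an increasing coordinate vanishes, and at the
other a decreasing one. No solution has two zero coordinates. So the ends are
distinct, no other point of the segment has a zero coordinate, and the subsets
in question are the supports of the two ends.

Consequently the number of pairs $(F,E)$, where $F\in\mathcal{O}$ and $E$ is a
$d$-subset of $F\cup\{u_{d+1}\}$ with $q\in\cone(E)$, is even. But each such
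$E$ containing $u_{d+1}$ occurs with exactly two sets $F$, and the only other
pair is $(T,T)$. The number is therefore odd, a contradiction.
\end{proof}

\subsection{A weaker sufficient condition}

The hypothesis of Theorem~\ref{thm:main} entered only in the last sentence of
its proof. Dividing $h$ by $m_2$ gives the following.

\begin{corollary}\label{cor}
If no colourful simplex contains $\zero$, then there are two colours $i\neq j$
and a linear function $h$ such that $h\geq1$ on $\S_i\cup\S_j$ and every other
colour has a point where $0<h\leq1$.
\end{corollary}

\noindent
Theorems~\ref{thm:one}, \ref{thm:two} and~\ref{thm:main} are immediate
consequences. The corollary also covers the configuration in which the colours
are small clusters at the vertices of a simplex with $\zero$ in its interior,
since no linear function is then positive at a point of every colour. As
observed in \cite{MD13}, this configuration is outside the scope of
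Theorem~\ref{thm:main} when $d\geq3$.

\end{document}
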